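\documentclass[12pt]{amsproc}
\usepackage{amssymb,mathrsfs}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\theoremstyle{remark}
\newtheorem{remar}[teor]{Remark}

\newcommand{\U}{\mathscr{U}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\fin}{\operatorname{fin}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Short proofs on $\aleph$-injectivity]{Short proofs on $\aleph$-injective
spaces of continuous functions and ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno proved that $C(K)$ is
$(1,\aleph)$-injective exactly when $K$ is an $F_\aleph$-space, and that a Lindenstrauss
ultraproduct over a countably incomplete $\aleph$-good ultrafilter is $(1,\aleph)$-injective.
We give short proofs of both theorems from first principles. The first is obtained by
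bisection, which also recovers their results on projective compacta. The second is obtained
by gluing finite rank operators. This argument applies to all $\mathscr L_\infty$
ultraproducts over such ultrafilters and gives universal $\aleph$-injectivity in {\sf ZFC},
answering two of their questions.
\end{abstract}

\maketitle

\section*{Introduction}

Injectivity of a Banach space $E$ means that $E$-valued operators can always be extended to
larger spaces. Bounding the density character of the spaces involved leads to the following
notions, studied in \cite{main} and in the monograph \cite{book}.

\begin{defin}
Let $\aleph$ be an uncountable cardinal and let $\lambda\geq1$. Consider Banach spaces
$Y\subset X$ and an operator $t:Y\to E$. The space $E$ is \emph{$(\lambda,\aleph)$-injective}
if $t$ has an extension $T:X\to E$ with $\|T\|\leq\lambda\|t\|$ whenever $\dens X<\aleph$. It
is \emph{universally $(\lambda,\aleph)$-injective} if such an extension exists whenever
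$\dens Y<\aleph$.
\end{defin}

The two principal results of \cite{main} provide examples with $\lambda=1$: Theorem~4.2 there
deals with spaces $C(K)$, and Theorem~5.2 with ultraproducts. (We follow the numbering of the
arXiv version.) This note gives a simpler proof of each. The two proofs are independent, and
they use no results beyond the lemmas of Urysohn and Zorn and the scalar Hahn--Banach theorem.

The note is arranged as follows. Section~\ref{pre} fixes the terminology.
Section~\ref{CK} proves the characterization of $(1,\aleph)$-injective spaces $C(K)$, with all
five of its conditions. In \cite{main}, one direction goes through the representation of two
auxiliary Banach algebras and a lemma on positive operators. We test the extension property on
the single function $1_G-1_H$. The other direction is proved there in two stages: an
approximate interpolant is built from level sets, and then a limit is taken along enlarged
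families of functions. We use one correction step, which halves the error.

Section~\ref{ultra} treats ultraproducts. The proof in \cite{main} combines a criterion for
injectivity in terms of balls, Lindenstrauss's theorem on finite intersections of balls
\cite{lind}, and Keisler's saturation theorem. We need none of the three. The extension is
written down at once, as an ultraproduct of operators defined on the whole of $X$. The size of
$X$ therefore plays no role, and neither does the equality $\lambda=1$. As a result,
Problems~(5) and~(6) of \cite[Section~7]{main} have affirmative answers; we know of no earlier
solution.

Section~\ref{proj}, which is not needed for the preceding results, shows that bisection also
gives the two lifting theorems \cite[Theorems~6.4 and~6.10]{main} in a single proof. The
sources of the ideas we use are indicated after each proof.

\section{Preliminaries}\label{pre}

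\subsection{Notation}
Scalars are real, balls are closed, compact spaces are Hausdorff, and $\aleph$ is an
uncountable cardinal. We write $w(K)$ for the weight of $K$. An open subset of $K$ will be
called \emph{small} if it is a union of fewer than $\aleph$ closed sets. A \emph{cozero set}
is a set $\{f>0\}$ with $f\in C(K)$. It is the union of the closed sets $\{f\geq1/n\}$, and so
it is small. A compact space is an \emph{$F_\aleph$-space} if disjoint small open sets have
disjoint closures.

A Banach space is an $\mathscr L_{\infty,\lambda+}$-space if, for every $\mu>\lambda$, each of
its finite subsets lies in a subspace whose Banach--Mazur distance to some $\ell_\infty^m$ is
less than $\mu$. The $\mathscr L_\infty$-spaces are those with this property for some
$\lambda$. As in \cite{main}, the \emph{Lindenstrauss spaces} are those with this property for
$\lambda=1$.

\subsection{Ultrafilters}
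Let $\U$ be an ultrafilter on a set $I$. The ultraproduct $[X_i]_\U$ of a family of Banach
spaces consists of the classes $[(x_i)]$ of bounded families $x_i\in X_i$, with norm
$\lim_\U\|x_i\|$, where families at distance zero are identified.

The ultrafilter $\U$ is \emph{countably incomplete} if it contains sets
$I_1\supset I_2\supset\cdots$ with empty intersection. Write $\fin(D)$ for the family of
finite subsets of $D$. Then $\U$ is \emph{$\aleph$-good} if, whenever $|D|<\aleph$ and
$f:\fin(D)\to\U$ reverses inclusions, there is $g:\fin(D)\to\U$ with
\[
g(A)\subset f(A),\qquad g(A\cup B)=g(A)\cap g(B)\qquad(A,B\in\fin(D)).
\]

\section{Spaces of continuous functions}\label{CK}

The following is \cite[Theorem~4.2]{main}.

\begin{teor}\label{A}
These properties of a compact space $K$ are equivalent.
\begin{itemize}
\item[(a)] $C(K)$ is $(1,\aleph)$-injective.
\item[(b)] If $\mathcal F,\mathcal G\subset C(K)$ are nonempty, have cardinality less than
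$\aleph$, and $f\leq g$ for all $f\in\mathcal F$, $g\in\mathcal G$, then some $h\in C(K)$
satisfies $f\leq h\leq g$ for all such $f,g$.
\item[(c)] Fewer than $\aleph$ balls of $C(K)$ that meet pairwise have a common point.
\item[(d)] $K$ is an $F_\aleph$-space.
\item[(e)] Two disjoint subsets of $K$, each a union of fewer than $\aleph$ cozero sets, have
disjoint closures.
\end{itemize}
\end{teor}

\begin{proof}
(a)$\Rightarrow$(d). Let $G=\bigcup_{i\in\Lambda}C_i$ and $H=\bigcup_{i\in\Lambda}D_i$ be
disjoint open sets, with $C_i,D_i$ closed and $|\Lambda|<\aleph$. Take continuous
$u_i,v_i:K\to[0,1]$ such that $u_i$ is $1$ on $C_i$ and $0$ off $G$, and $v_i$ is $1$ on $D_i$
and $0$ off $H$. Let $Y$ be their closed linear span, and put $\eta=1_G-1_H\in\ell_\infty(K)$.
By (a), the inclusion $Y\to C(K)$ extends to a contraction $T:Y+\mathbb R\eta\to C(K)$. The
continuous function $h=T\eta$ satisfies
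\[
\|h-2u_i\|\leq\|\eta-2u_i\|\leq1,\qquad\|h+2v_i\|\leq\|\eta+2v_i\|\leq1.
\]
Thus $h\geq1$ on $G$ and $h\leq-1$ on $H$, so $\overline G\cap\overline H=\varnothing$.

\smallskip
(d)$\Rightarrow$(e). The sets in (e) are small, since $\aleph$ is uncountable.

\smallskip
(e)$\Rightarrow$(b). The pointwise bounds $a=\sup\mathcal F$ and $b=\inf\mathcal G$ are
bounded functions with $a\leq b$. Suppose that $h\in C(K)$ and $\delta>0$ satisfy
\[
a-2\delta\leq h\leq b+2\delta,
\]
as is the case for $h=0$ and large $\delta$. The sets
\[
G=\{a>h\}=\bigcup_{f\in\mathcal F}\{f>h\},\qquad H=\{b<h\}=\bigcup_{g\in\mathcal G}\{g<h\}
\]
are disjoint. By (e) and Urysohn's lemma, some continuous $\varphi:K\to[-1,1]$ is $1$ on $G$
and $-1$ on $H$. Then $h'=h+\delta\varphi$ satisfies
\[
a-\delta\leq h'\leq b+\delta.
\]
Indeed, on $G$ we have $h'=h+\delta\geq a-\delta$, and off $G$ we have
$h'\geq h-\delta\geq a-\delta$; the upper bound is symmetric. Repeat with
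$\delta/2,\delta/4,\dots$ The corrections are summable in norm, so the functions obtained
converge uniformly to a continuous function between $a$ and $b$.

\smallskip
(b)$\Rightarrow$(c). If the balls $B(f_i,r_i)$ meet pairwise, then $f_i-r_i\leq f_j+r_j$ for
all $i,j$. A function between these two families lies in every ball.

\smallskip
(c)$\Rightarrow$(a). Let $Y\subset X$ with $\dens X<\aleph$, and let $t:Y\to C(K)$ be a
contraction. By Zorn's lemma, $t$ has a maximal contractive linear extension $T:Z\to C(K)$,
where $Z\subset X$. Suppose that $x\in X\setminus Z$. The balls $B(Tz,\|x-z\|)$, $z\in Z$,
meet pairwise, because $\|Tz-Tz'\|\leq\|x-z\|+\|x-z'\|$. Apply (c) with $z$ ranging over a
dense subset of $Z$ of cardinality less than $\aleph$. We get $h\in C(K)$ with
$\|h-Tz\|\leq\|x-z\|$ for these $z$, and by continuity for all $z\in Z$. By homogeneity,
$z+cx\mapsto Tz+ch$ is a contraction on $Z+\mathbb Rx$, contrary to maximality.
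\end{proof}

\begin{remar}
Parts of the theorem go back to Aronszajn and Panitchpakdi \cite{ap}, Henriksen \cite{hen},
Seever \cite{seever} and Neville \cite{nev}. The step (c)$\Rightarrow$(a) is the classical
argument of \cite{nachbin,ap}, and the two one-line implications are as in \cite{main}.
Adjoining a point of $\ell_\infty$ to test injectivity is also a standard device; compare
\cite[Lemma~3.1]{main}.

The successive corrections in (e)$\Rightarrow$(b) are adapted from Urysohn's proof of the
extension theorem \cite[1.17]{gj}. One could instead deduce this implication from general
insertion theorems, for which see \cite{bs}, but these need proofs of their own. For instance,
the proof of the Kat\v etov--Tong theorem for compacta in \cite{bmo} follows a two-stage
scheme of Dieudonn\'e, like the argument in \cite{main}. We avoid the first stage by applying
(e) to the sets where the current approximation is too low or too high.
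\end{remar}

\section{Ultraproducts}\label{ultra}

Taking $\lambda=1$ and $\dens X<\aleph$ in the next result gives \cite[Theorem~5.2]{main}.

\begin{teor}\label{B}
Let $\U$ be a countably incomplete $\aleph$-good ultrafilter on $I$. If $E=[X_i]_\U$ is an
$\mathscr L_{\infty,\lambda+}$-space, then it is universally $(\lambda,\aleph)$-injective.
\end{teor}

\begin{proof}
Let $Y\subset X$ with $\dens Y<\aleph$, and let $t:Y\to E$ have norm one. Fix an infinite
dense set $D\subset Y$ with $|D|<\aleph$, a representative $(y_i)$ of $ty$ for each $y\in D$,
and sets $I_1\supset I_2\supset\cdots$ in $\U$ with empty intersection. For $A\subset D$ with
$n\geq1$ elements, let $f(A)$ be the set of those $i\in I_n$ for which some operator
$S:X\to X_i$ satisfies
\begin{equation}\label{approx}
\|S\|\leq\lambda+1/n,\qquad\|Sy-y_i\|\leq1/n\quad(y\in A).
\end{equation}
Put $f(\varnothing)=I$. Clearly $f$ reverses inclusions.

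We check that $f(A)\in\U$. There is an isomorphism $J$ from some $\ell_\infty^m$ onto a
subspace of $E$ containing $t(A)$, with $\|J\|<\lambda+1/n$ and $\|J^{-1}\|\leq1$. The
Hahn--Banach theorem, applied to each coordinate, extends $J^{-1}t$ from the span of $A$ to a
contraction $Q:X\to\ell_\infty^m$. Choosing representatives for the images under $J$ of the
unit vectors, we get operators $J_i:\ell_\infty^m\to X_i$ with $J\xi=[(J_i\xi)]$ for all
$\xi$. The norm of an operator on $\ell_\infty^m$ is a maximum over the $2^m$ vertices of the
cube, so $\lim_\U\|J_i\|=\|J\|$. Moreover, for $y\in A$ both $(J_iQy)$ and $(y_i)$ represent
$ty$. Hence $S=J_iQ$ satisfies \eqref{approx} for all $i$ in a member of $\U$, as required.

Now take $g$ as in the definition of goodness, and put
\[
A_i=\{y\in D:i\in g(\{y\})\}.
\]
For nonempty finite $A\subset D$, we have $A\subset A_i$ if and only if $i\in g(A)$. Since
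$g(A)\subset f(A)\subset I_{|A|}$ and the sets $I_n$ decrease to $\varnothing$, each $A_i$ is
finite, and then $i\in f(A_i)$. Choose $S_i:X\to X_i$ satisfying \eqref{approx} for the set
$A_i$, with $S_i=0$ if $A_i$ is empty. As $\|S_i\|\leq\lambda+1$, the formula
\[
Tx=[(S_ix)]
\]
defines an operator $T:X\to E$. Each $y\in D$ belongs to $A_i$ for all $i$ in a member of
$\U$, and in particular $\lim_\U|A_i|=\infty$. So \eqref{approx} gives $\|T\|\leq\lambda$ and
$Ty=ty$ for $y\in D$. By density, $T$ extends $t$.
\end{proof}

\begin{remar}
Problem~(5) of \cite{main} asks whether Lindenstrauss ultraproducts over these ultrafilters
are universally $\aleph$-injective without the generalized continuum hypothesis. Problem~(6)
asks whether $\mathscr L_\infty$ ultraproducts over them are $\aleph$-injective.
Theorem~\ref{B} settles both.

For $\aleph=\aleph_1$, the universal injectivity of $\mathscr L_\infty$ ultraproducts is due to
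the same five authors \cite[Section~4]{sep}. Lifting a finite dimensional subspace to the
factors of an ultraproduct is a standard technique \cite{hei}. The passage from $g$ to the
finite sets $A_i$ is Keisler's, from the proof of his saturation theorem
\cite[Theorem~6.1.8]{ck}. What shortens the proof is using it to choose operators on $X$,
rather than points in balls.
\end{remar}

\section{Projectiveness of compact spaces}\label{proj}

The bisection of Section~\ref{CK} has a set-valued form.

\begin{lema}\label{sel}
Let $K$ be an $F_\aleph$-space. For $x\in K$, let $S(x)\subset[-1,1]$ be nonempty and closed.
Assume that
\[
W(J)=\{x\in K:S(x)\cap J=\varnothing\}
\]
is a small open set for every compact interval $J$. If every $S(x)$ is an interval, or if $K$
is zero-dimensional, then some $h\in C(K)$ satisfies $h(x)\in S(x)$ for all $x$.
\end{lema}

\begin{proof}
First, disjoint countable unions $G=\bigcup G_n$ and $H=\bigcup H_n$ of small open sets have
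disjoint closures. (This needs proof only if $\aleph$ has countable cofinality.) Indeed, if a
small open set $V$ misses $H$, then by Urysohn's lemma each $H_n$ lies in a cozero set missing
$V$. A countable union of cozero sets is a cozero set, so
$\overline V\cap\overline H=\varnothing$. Taking $V=G_n$, we see that each $G_n$ lies in a
cozero set missing $H$. Now take for $V$ the union of these cozero sets.

Suppose that $h\in C(K)$ and $\dist(h(x),S(x))\leq2\delta$ for all $x$, as is the case for
$h=0$ and $\delta=1/2$. Let $G$ consist of the points $x$ for which $S(x)$ misses
$[h(x)-2\delta,h(x)]$, and $H$ of those for which it misses $[h(x),h(x)+2\delta]$. These sets
are disjoint. As $S(x)$ is closed, $G$ is the union of the small open sets
\[
W([p,q])\cap\{p+2\delta<h<q\}\qquad(p<q\text{ rational}),
\]
and similarly for $H$. So there is a continuous $\varphi:K\to[-1,1]$ that is $1$ on $G$ and
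$-1$ on $H$. If $K$ is zero-dimensional, choose it with values $\pm1$.

Put $h'=h+\delta\varphi$. If $\varphi(x)=\pm1$, then $h'(x)$ is the midpoint of one of the two
intervals above, and that interval meets $S(x)$. If $|\varphi(x)|<1$, then $S(x)$ is an
interval meeting both of them, so it contains $h(x)$. In either case
$\dist(h'(x),S(x))\leq\delta$. Iterate and take the uniform limit.
\end{proof}

Let $H\!L_\aleph$ be the class of compacta in which every open set is small. It contains the
compacta of weight less than $\aleph$ and is closed under continuous images. We call $K$
\emph{projective} for a continuous surjection $\pi:L\to M$ of compacta if every continuous
$f:K\to M$ has the form $\pi g$ with $g:K\to L$ continuous. Compact convex sets are taken in
locally convex spaces.

\begin{teor}\label{C}
Fix any one of the following restrictions on $\pi:L\to M$:
\[
\text{\rm(i) }w(L)<\aleph;\qquad
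\text{\rm(ii) }w(M)<\aleph,\ w(L)\leq\aleph;\qquad
\text{\rm(iii) }L\in H\!L_\aleph.
\]
A compact space $K$ is an $F_\aleph$-space if and only if it is projective for all continuous
affine surjections of compact convex sets obeying the restriction. It is a zero-dimensional
$F_\aleph$-space if and only if it is projective for all continuous surjections of compacta
obeying the restriction.
\end{teor}

\begin{proof}
We treat both assertions together. Since (i) implies (ii) and (iii), it is enough to construct
liftings under (ii) or (iii), and to prove the converses under (i).

Let $f:K\to M$ be continuous. Embed $L$ in a cube $[-1,1]^\Gamma$, affinely in the convex
case, where $\Gamma$ is a cardinal and $\Gamma\leq\aleph$ under (ii). For $\alpha\leq\Gamma$,
put $p_\alpha(z)=(\pi z,(z_\beta)_{\beta<\alpha})$ and $L_\alpha=p_\alpha(L)$. Either
restriction gives $L_\alpha\in H\!L_\aleph$ for $\alpha<\Gamma$. We choose functions
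$h_\beta\in C(K)$ recursively so that $f_\alpha=(f,(h_\beta)_{\beta<\alpha})$ maps $K$ into
$L_\alpha$. This holds for $\alpha=0$. It persists at a limit $\alpha$, because the nonempty
compact sets $p_\beta^{-1}(f_\beta(x))$, $\beta<\alpha$, decrease. Given $f_\alpha$, put
\[
S(x)=\{z_\alpha:z\in L,\ p_\alpha(z)=f_\alpha(x)\}.
\]
This set is nonempty and compact, and is an interval in the convex case. The set $W(J)$ is
small and open, being the preimage under $f_\alpha$ of the open set
$L_\alpha\setminus p_\alpha(\{z\in L:z_\alpha\in J\})$. Lemma~\ref{sel} therefore provides
$h_\alpha$. In the end, $g=(h_\beta)_{\beta<\Gamma}$ maps $K$ into $L$ and $\pi g=f$.

For the converses, take $G,H,u_i,v_i$ as in the proof of (a)$\Rightarrow$(d) in
Theorem~\ref{A}. Let $R=[-1,1]$ in the convex case and $R=\{-1,1\}$ in the other, and put
\[
L=\{(s,s',r)\in[0,1]^\Lambda\times[0,1]^\Lambda\times R:
2s_i-1\leq r\leq1-2s'_i\text{ for all }i\}.
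\]
Let $\pi$ delete the coordinate $r$, and let $M=\pi(L)$. The map $f=((u_i),(v_i))$ takes
values in $M$: use $r=1$ on $G$ and $r=-1$ off $G$. The last coordinate of a lifting is a
continuous function $K\to R$ that is $1$ on $G$ and $-1$ on $H$. Hence $K$ is an
$F_\aleph$-space. When $R=\{-1,1\}$, taking for $G,H$ disjoint cozero neighbourhoods of two
distinct points shows also that $K$ is zero-dimensional.
\end{proof}

\begin{remar}
The zero-dimensional assertion under (i) and (ii) is due to Neville and Lloyd \cite{nl}, and
the rest of Theorem~\ref{C} comes from \cite{main}. The recursion over coordinates is that of
\cite{main}, and the test maps are variants of those used there. Lemma~\ref{sel} replaces the
separate one-coordinate constructions needed in that paper for the two assertions.
\end{remar}

\end{document}
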